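\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xnew}{X_{\mathrm{new}}}

\title{A Simple Deterministic Data Structure for\\ Dynamic Set Cover with Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and He [SoCG 2021] proved that an $O(1)$-approximate set cover for
axis-aligned squares in the plane can be maintained, as points and squares are
inserted and deleted, in $O(n^{2/3+\delta})$ randomized time per update for any
constant $\delta>0$. Chan, He, Suri, and Xue [SODA 2022] extended the method to
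reach $O(n^{1/2+\delta})$. We give a short proof of the second bound, and hence
of the first. Our data structure is deterministic, its update time is
worst-case, and its only black box is the range tree. One recursive procedure,
applied twice, replaces the multiplicative weights, levels in arrangements, BBD
trees, and static approximation algorithms of the earlier proofs.
\end{abstract}

\section{Introduction}

Dynamic approximation algorithms are often obtained by speeding up a static
algorithm with data structures, and they then inherit the complications of both.
In this paper we look at set cover for squares, where a different static
algorithm makes most of these complications disappear.

\subparagraph*{Static geometric set cover.}
Let $X$ be a set of points and $S$ a set of closed axis-aligned squares of
arbitrary sizes in the plane, with $|X|+|S|\le n$. A \emph{cover} is a subset of
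$S$ whose union contains $X$. We write $\OPT$ for the minimum size of a cover,
with $\OPT=\infty$ if there is none. The usual route to an $O(1)$-approximation
is to solve the linear programming relaxation by multiplicative weight updates
(MWU) and to round with an $\eps$-net of size $O(1/\eps)$~\cite{BG95,CV07}.
Near-linear implementations of this approach were developed by Agarwal and
Pan~\cite{AP20} and by Chan and He~\cite{CH20}.

\subparagraph*{Dynamic geometric set cover.}
In the dynamic problem, both $X$ and $S$ undergo insertions and deletions.
Agarwal et al.~\cite{ACSXX22} obtained an $O(1)$-approximation with
$O(n^{1/2+\delta})$ update time for unit squares. (Here and below,
$\delta\in(0,1]$ is any fixed constant, and $\OO$ hides factors polylogarithmic
in $n$.) The main theorem of Chan and He~\cite[Section~3]{CH21} handles arbitrary
squares with $O(n^{2/3+\delta})$ amortized update time, the answer being correct
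with high probability. Polynomial update time is necessary under standard
conjectures~\cite{DI21}.

Chan and He's proof has two cases. When $\OPT$ is small, it simulates a
randomized MWU algorithm in $\OO(\OPT^2)$ time, using $(\le k)$-levels,
higher-order $L_\infty$ Voronoi diagrams, weighted range sampling, and a fast
construction of linear-size $\eps$-nets. When $\OPT$ is large, it divides the
plane with a dynamic BBD tree~\cite{AMNSW98} and runs a near-linear static
algorithm inside the cells. Chan, He, Suri, and Xue~\cite{CHSX22} lowered the
update time to $O(n^{1/2+\delta})$. They keep the MWU algorithm and refine the
second case by a distinction between light and heavy canonical rectangles.

\subparagraph*{New results.}
We prove the $O(n^{1/2+\delta})$ bound directly from range trees
(Theorem~\ref{thm:main}). The main new step is a deterministic algorithm that
finds an $O(1)$-approximate cover in $\OO(\OPT)$ time when $X$ and $S$ are stored
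in range trees. It solves the small case, and it also serves as the static
algorithm needed in the large case.

\subparagraph*{Remarks.}
As in the earlier work, the cover is a multiset represented implicitly: its size
is known after each update, and its members can be listed in constant time each.
Also as before, the approximation factor depends on $\delta$. Our constants are
large, and we do not try to reduce them. Coordinates are arbitrary reals; we
need neither general position nor the floor function (see~\cite{BCHR26} for why
this is an issue with quadtrees). The results of~\cite{CH21} on halfspaces in 3D
are not treated here.

\subparagraph*{Techniques.}
Suppose that a square region contains no vertex of an optimal cover. Inside the
region, the squares of this cover look like halfplanes, and four extremal squares
of $S$ can replace them all. This suggests subdividing a region only when its
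four extremal squares fail to cover its points. Khan et al.~\cite{KLRSW23} did so
on a quadtree. Every region that they subdivide contains a vertex of the optimal
cover, so their approximation factor is proportional to the depth of the tree.

The loss comes from long paths on which the optimal vertices are never separated.
If we knew these vertices, we could shrink each region to their bounding box
before splitting it, as in fair-split trees~\cite{CK95} and BBD
trees~\cite{AMNSW98}. Our observation is that we do not need to know them. By
binary search, we trim from each side of the region the widest strip whose points
are covered by extremal squares. What remains is at most three times as wide as
the unknown vertex set, so a grid of constant size separates that set.

With a different stopping rule, the same procedure produces the cells for the
large case. The rest of that case, namely the use of extremal squares together
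with precomputed covers of canonical subsets, follows Chan and He~\cite{CH21}.
The division into small and large $\OPT$ goes back to Agarwal et
al.~\cite{ACSXX22}, who gave an output-sensitive algorithm for quadrants.

\section{Review of Range Trees and Long Squares}\label{sec:review}

A \emph{rectangle} is a product $R=I\times J$ of two bounded intervals, each end
of which may be open or closed. We let $w(R)$ be the length of its shorter side,
possibly $0$. A \emph{square} is always closed, and a point counts as a square of
side length $0$. A \emph{box} is a half-open set $[x,x+L)\times[y,y+L)$ with
$L>0$. The side length of a square or a box is denoted by $\ell(\cdot)$.

\subparagraph*{Range trees.}
We use the following standard result~\cite{BCKO08,WL85}. In any fixed dimension,
$m\le n$ points can be stored in $\OO(m)$ time so that insertions and deletions
take $\OO(1)$ worst-case time. Given an orthogonal range, one can count the
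points in it, or find the one with the smallest or largest value of a given
coordinate, in $\OO(1)$ time, and one can report them in $\OO(1)$ additional time
each. The structure is deterministic and includes a balanced search tree on each
coordinate. We store a square $[x_1,x_2]\times[y_1,y_2]$ as the point
$(x_1,x_2,y_1,y_2)$ in 4D.

We also need the familiar version with large branching factor, whose proof we
recall.

\begin{lemma}\label{lem:canonical}
For a planar set $P$ of at most $n$ points, one can list in $\OO(|P|n^\delta)$
time a family of nonempty \emph{canonical subsets} of total size $O(|P|n^\delta)$
such that, for every rectangle $R$, the set $P\cap R$ is a union of
$O(1/\delta^2)$ canonical subsets, which can be identified in $\OO(1)$ time.
\end{lemma}
\begin{proof}
Let $h=\lceil 4/\delta\rceil$ and $a=\lceil n^{1/h}\rceil$. Rank the points from
$0$ in each coordinate, breaking ties arbitrarily. Call an interval $[u,v)$
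canonical if, for some $j\in\{0,\ldots,h-1\}$, its ends are multiples of $a^j$
and its length is at most $a^{j+1}$. A rank lies in at most $ha^2$ canonical
intervals. Any interval of ranks is a union of at most $2h$ of them: round its
ends inward to multiples of $a,a^2,\ldots$ until what is left is canonical or
empty. Each pair of canonical intervals, one for each coordinate, defines a
subset of $P$. To build the nonempty ones, list for each point the at most
$h^2a^4=O(n^\delta)$ pairs containing it, and sort by pair.
\end{proof}

\subparagraph*{Long squares and cutting squares.}
Let $s=[x_1,x_2]\times[y_1,y_2]$ be a square and $R=I\times J$ a nonempty
rectangle.
\begin{itemize}
\item $s$ is \emph{long} for $R$ if at least three of the halfplanes
$x\ge x_1$, $x\le x_2$, $y\ge y_1$, $y\le y_2$ contain $R$.
\item $s$ \emph{cuts} $R$ if $s$ meets $R$ and at least two of the conditions
$x_1\in I$, $x_2\in I$, $y_1\in J$, $y_2\in J$ hold.
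\end{itemize}
Let $R^\circ$ be the part of $R$ not covered by the squares of $S$ that are long
for $R$. If $R'\subseteq R$, then $(R')^\circ\subseteq R^\circ$, and every square
that cuts $R'$ cuts $R$. The first observation adapts the ``maximal long
squares'' of~\cite{CH21} to rectangles.

\begin{observation}\label{obs:long}
$R^\circ$ is a rectangle (possibly empty), and every square of $S$ that meets
$R^\circ$ cuts $R$. Given a range tree for $S$, we can find in $\OO(1)$ time both
$R^\circ$ and a set $M(R)\subseteq S$ of at most four squares covering
$R\setminus R^\circ$.
\end{observation}
\begin{proof}
For each choice of three of the four directions, consider the squares whose
halfplanes in these directions contain $R$. Their intersections with $R$ are
nested, and one range query finds the square whose fourth halfplane is largest.
These squares form $M(R)$, so $R^\circ$ is $R$ minus at most four axis-aligned
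halfplanes. If $s\in S$ meets $R^\circ$, then it is not long, so two of its
halfplanes meet $R$ without containing it. Their boundary lines meet $R$, and
thus $s$ cuts $R$.
\end{proof}

In particular, $M(\{p\})$ covers a point $p$ whenever some square of $S$ does.
The second observation is the only place where we use that the objects are
squares.

\begin{observation}\label{obs:cut}
Suppose that a square $s$ cuts a rectangle $R$ contained in a box $B$, and that
$R$ contains no vertex of $s$. Then $B$ contains an entire edge of $s$, and
$w(R)\le\ell(s)<\ell(B)$.
\end{observation}
\begin{proof}
A condition on $I$ together with a condition on $J$ would put a vertex in $R$. So
by symmetry we may assume $x_1,x_2\in I$ and $y_1,y_2\notin J$. Since $J$ meets
$[y_1,y_2]$, it lies inside this interval, and $w(R)\le\ell(s)$. Since
$[x_1,x_2]$ lies in the half-open $x$-range of $B$, we have $\ell(s)<\ell(B)$.
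The $y$-range of $B$ meets $[y_1,y_2]$ and is longer, so it contains $y_1$ or
$y_2$. Hence $B$ contains a horizontal edge of $s$.
\end{proof}

\section{A Partition Lemma}\label{sec:partition}

Let $P$ be a nonempty set of at most $n$ points, stored in a range tree. A
\emph{test} for $P$ labels every rectangle as \emph{easy} or \emph{hard}, subject
to two rules:
\begin{itemize}
\item a rectangle with at most one point of $P$ is easy;
\item if $R$ is easy and $P\cap R'\subseteq P\cap R$, then $R'$ is easy.
\end{itemize}
A set $T$ of squares is a \emph{witness} for the test if every hard rectangle is
cut by some square of $T$. Witnesses appear only in the analysis.

\begin{lemma}\label{lem:partition}
Suppose that a test takes $\OO(1)$ time per rectangle and has a witness of size
$k\ge1$. Without knowing the witness or $k$, we can compute in $\OO(k)$ time a
set of $O(k)$ disjoint easy rectangles, called \emph{cells}, whose union contains
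$P$. Moreover, every square in the plane cuts $O(1)$ cells.
\end{lemma}

\begin{algorithm}[H]
\caption{\textsc{Split}$(B)$, for a box $B$}\label{algo:split}
\begin{algorithmic}[1]
\State If $B$ is easy, output $B$ and return.
\State $x^-:=\min\{\xi: B\cap\{x\le\xi\}\text{ is hard}\}$ and
       $x^+:=\max\{\xi: B\cap\{x\ge\xi\}\text{ is hard}\}$.
\State Define $y^-$ and $y^+$ in the same way.
\State $d:=\max\{0,\,x^+-x^-,\,y^+-y^-\}$ and
       $K:=B\cap\big([x^-,x^-+d]\times[y^-,y^-+d]\big)$.
\State Enlarge $K$ to $H\subseteq B$ as described below, and output the pieces
       of $B\setminus H$.
\State If $d=0$, output the point $H$.
\State Otherwise, divide $H$ into $12\times12$ equal boxes and call
       \textsc{Split} on each.
\end{algorithmic}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{algo:split} on any box containing $P$. The label of
$B\cap\{x\le\xi\}$ is monotone in $\xi$ and can change only at the
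$x$-coordinate of a point of $P\cap B$. So $x^-$ exists, is such a coordinate,
and is found by binary search with $O(\log n)$ tests. The same goes for $x^+$,
$y^-$, and $y^+$. Each call therefore takes $\OO(1)$ time, apart from recursion.

\medskip\noindent\emph{Choosing $H$.}
The purpose of $H$ is to avoid thin pieces, like the stickiness condition of BBD
trees~\cite{AMNSW98}. If $d=0$, let $H=K$, a single point. If $\ell(B)<4d$, let
$H=B$. Otherwise, translate so that $B=[0,L)^2$ with $L\ge4d>0$. Let $c$ be the
largest element of
\[
\{0\}\cup[d,L-3d]\cup\{L-2d\}
\]
that is at most $x^-$. Either $x^-<c+d$ or $c+2d=L$, so $[c,c+2d)$ contains the
$x$-range of $K$. Its distance to each end of $[0,L)$ is zero or at least $d$. We
take this interval as the $x$-range of $H$, and choose the $y$-range likewise.

In every case, extending the vertical sides of $H$ divides $B\setminus H$ into at
most four nonempty rectangles $R$, each with $w(R)\ge d$. These are the pieces in
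line~5. If $d>0$, then $\ell(H)<4d$, so the boxes in line~7 have side length less
than $d/3$.

\medskip\noindent\emph{The cells are easy.}
A piece of $B\setminus H$ is a rectangle in $B$ that misses $K$. It thus lies in
one of the halfplanes $x<x^-$, $x>x^+$, $y<y^-$, $y>y^+$, and is easy by the
choice of these four numbers. The cells of lines~1 and~6 are clearly easy. Each
call partitions its box into its own cells and the boxes of its recursive calls.

\medskip\noindent\emph{There are $O(k)$ calls.}
Let $T$ be the witness and $V$ the set of vertices of its squares. Consider a
call on a hard box $B$. Some square of $T$ cuts $B$, so $V\cap B\ne\emptyset$ by
Observation~\ref{obs:cut}. Let $D$ be the $L_\infty$-diameter of $V\cap B$. We
claim that
\[
d\le 3D.
\]
Let $\xi$ be the smallest $x$-coordinate in $V\cap B$. If $x^-<\xi$, then the
strip $R=B\cap\{x<\xi\}$ is hard, so some $s\in T$ cuts it. The strip contains no
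vertex of $s$. By Observation~\ref{obs:cut}, $B$ contains an edge of $s$, and
\[
\xi-x^-\le w(R)\le \ell(s)\le D.
\]
So in all cases $x^-$ is at most $D$ to the left of the leftmost point of
$V\cap B$. Symmetrically, $x^+$ is at most $D$ to the right of the rightmost
point. Hence $x^+-x^-\le3D$, and likewise $y^+-y^-\le3D$, which proves the claim.

The boxes in line~7 thus have side length less than $D$, and none of them
contains all of $V\cap B$. It follows that the sets $V\cap B$, over all calls on
hard boxes, are nonempty, distinct, and pairwise nested or disjoint. There are at
most $2|V|\le8k$ such sets. Each of these calls makes at most $144$ recursive
calls, and every call outputs at most five cells. This gives the bounds on the
time and the number of cells.

\medskip\noindent\emph{A square cuts $O(1)$ cells.}
Let $s$ be any square. At most four cells contain a vertex of $s$. Suppose that
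$s$ cuts another cell $R$, output by the call on $B$. By
Observation~\ref{obs:cut}, $B$ contains a vertex of $s$. So $R\ne B$, the call
passes line~1, and its value $d=d_B$ satisfies
\[
d_B\le w(R)\le\ell(s)<\ell(B).
\]
The calls whose boxes contain a given vertex of $s$ form a path in the recursion
tree. Every box after $B$ on this path has side length less than $d_B$, so the
intervals $[d_B,\ell(B))$ along the path are disjoint, and at most one contains
$\ell(s)$. This leaves at most four choices for $B$. Therefore $s$ cuts at most
$4+4\cdot5=24$ cells.
\end{proof}

\section{Axis-Aligned Squares}

We apply Lemma~\ref{lem:partition} twice. For small $\OPT$, the witness is an
optimal cover. For large $\OPT$, it is a sample of the points.

\subsection{Algorithm for Small OPT}\label{sec:small}

\subsubsection{Data structures}

We keep one range tree for $X$ and one for $S$. Assume that $X\neq\emptyset$, as
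there is nothing to cover otherwise.

\subsubsection{Computing a solution}

For a rectangle $R$ containing points of $X$, let $Q_R\subseteq R$ be the
smallest closed rectangle containing $X\cap R$. Declare $R$ easy if
\[
|X\cap R|\le1\qquad\text{or}\qquad X\cap Q_R^\circ=\emptyset.
\]
This is a test, since $\emptyset\ne X\cap R'\subseteq X\cap R$ implies
$Q_{R'}\subseteq Q_R$ and hence $Q_{R'}^\circ\subseteq Q_R^\circ$. By
Observation~\ref{obs:long}, it is evaluated with $O(1)$ range queries.

Every cover is a witness. Indeed, if $R$ is hard, then $Q_R^\circ$ contains a
point of $X$. A square of the cover containing this point cuts $Q_R$ by
Observation~\ref{obs:long}, and so cuts $R$. The set $X$ itself is also a
witness, because a point cuts every rectangle containing it.

Lemma~\ref{lem:partition} therefore yields $O(k)$ easy cells in $\OO(k)$ time,
where $k=\min\{\OPT,|X|\}$. For each cell $R$ containing points of $X$, we output
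the at most four squares of $M(Q_R)$. They cover $X\cap R$, unless $X\cap R$ is a
single point lying in no square of $S$, in which case we report that there is no
cover. This proves the following.

\begin{lemma}\label{lem:small}
Given range trees for $X\ne\emptyset$ and $S$, we can find a cover of size
$O(\OPT)$, or determine that no cover exists, in $\OO(\min\{\OPT,|X|\})$
deterministic time.
\end{lemma}

\begin{corollary}
Static set cover for axis-aligned squares has a deterministic
$O(1)$-approximation algorithm with running time $\OO(n)$.
\end{corollary}

\subsection{Algorithm for Large OPT}\label{sec:large}

Let $b=\lceil\sqrt n\,\rceil$ and $t=\lceil\sqrt n\log n\rceil$, where we assume
$n\ge2$. We now maintain a cover of size $O(\OPT+t)$.

\subsubsection{Data structures}

We again keep range trees for $X$ and $S$. Everything else is rebuilt after each
\emph{phase} of $b$ updates. Points inserted during the current phase are kept in
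a separate list $\Xnew$.

\subparagraph*{Cells.}
Let $X_0$ be the point set at the start of the phase. Declare a rectangle easy if
it contains at most $b$ points of $X_0$. This test has a witness of size $O(t)$,
by the simplest form of the $\eps$-net argument~\cite{HW87}. There are at most
$n^4$ distinct nonempty sets $X_0\cap R$, and $\lceil5(n/b)\ln n\rceil$
independent random points of $X_0$ miss a fixed one of size more than $b$ with
probability at most $n^{-5}$. So some set of $O(t)$ points meets, and hence cuts,
every hard rectangle. (We never compute this set.)

Lemma~\ref{lem:partition} gives $O(t)$ cells, each with at most $b$ points of
$X_0$; if $X_0$ is empty, we take no cells. The cells stay fixed during the
phase. Every square, including those inserted later, cuts $O(1)$ of them.

\subparagraph*{Tables.}
For a cell $\Gamma$, let $X_\Gamma$ consist of the points of $X_0\cap\Gamma$ that
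have not been deleted. Let $S_\Gamma$ consist of the squares of the current set
$S$ that cut $\Gamma$, stored in a range tree of their own. The \emph{table} of
$\Gamma$ holds, for each canonical subset $P$ of $X_\Gamma$
(Lemma~\ref{lem:canonical}), the outcome of Lemma~\ref{lem:small} on the points
$P$ and the squares $S_\Gamma$. This is either a cover, stored with its size, or
a flag saying that $S_\Gamma$ does not cover $P$. One entry takes $\OO(|P|)$ time
to compute, including the range tree for $P$, however large $S_\Gamma$ is. A
whole table thus takes $\OO(bn^\delta)$ time.

\subparagraph*{Updates.}
An update changes $X_\Gamma$ or $S_\Gamma$ for only $O(1)$ cells. We find these
by scanning all cells, update their range trees, and recompute their tables. The
cost is $\OO(t+bn^\delta)=\OO(n^{1/2+\delta})$.

At the start of a phase, we obtain $X_\Gamma$ by one range reporting query and
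$S_\Gamma$ by six, one for each pair of conditions in the definition of cutting.
These sets have total size $O(n)$. So rebuilding takes $\OO(n^{1+\delta})$ time,
tables included, which is $\OO(n^{1/2+\delta})$ per update.

The usual device~\cite{Ove83} makes this bound worst-case. Two complete copies of
the structure take turns providing the cover, for $b$ updates at a time. While a
copy is off duty, it queues the incoming updates. It spreads its rebuilding over
the first half of this period, and empties the queue during the second half at
$O(1)$ updates per step. The phases of each copy now have length $2b$, which
affects only constant factors.

\subsubsection{Computing a solution}

After each update, we assemble a solution from three parts:
\begin{enumerate}
\item the squares $M(\{p\})$, for each $p\in\Xnew$;
\item the squares $M(\Gamma)$, for each cell $\Gamma$;
\item the stored covers of the $O(1/\delta^2)$ canonical subsets that make up
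$X_\Gamma\cap\Gamma^\circ$, for each cell $\Gamma$.
\end{enumerate}
Here $M(\cdot)$ and $\Gamma^\circ$ refer to the whole current set $S$. For the
third part we record only pointers and add up the sizes, so the total time is
$\OO(b+t)=\OO(\sqrt n)$.

By Observation~\ref{obs:long}, every square of $S$ that meets $\Gamma^\circ$
belongs to $S_\Gamma$. So if part~3 encounters a flag, or part~1 fails to cover
one of its points, then no cover exists. Otherwise the three parts cover $X$. In
that case, let $T$ be an optimal cover. By the same observation, $T\cap S_\Gamma$
covers $X_\Gamma\cap\Gamma^\circ$, so each stored cover that we use for $\Gamma$
has size $O(|T\cap S_\Gamma|)$. Since each square of $T$ cuts $O(1)$ cells, the
size of our solution is
\[
O(b+t)+O(1/\delta^2)\sum_\Gamma|T\cap S_\Gamma|\;=\;O(t+\OPT/\delta^2).
\]

\begin{lemma}\label{lem:large}
With $\OO(n^{1/2+\delta})$ deterministic worst-case time per update, we can
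maintain whether a cover exists and, if so, a cover of size
$O(\OPT/\delta^2+\sqrt n\log n)$.
\end{lemma}

\subparagraph*{Combining the algorithms.}
We maintain the structure of Lemma~\ref{lem:large} at all times. After each
update, we also run the algorithm of Lemma~\ref{lem:small}, allowing it the
$\OO(t)$ steps that suffice when $\OPT\le t$. If it finishes, we use its answer.
If not, then $\OPT>t$, and Lemma~\ref{lem:large} gives a cover of size
$O(\OPT/\delta^2)$ or tells us that there is none. Replacing $\delta$ by
$\delta/2$ absorbs the logarithmic factors.

\begin{theorem}\label{thm:main}
Fix any $\delta>0$. For a set of at most $n$ points and axis-aligned squares in
the plane, subject to insertions and deletions of both, an $O(1)$-approximate set
cover can be maintained deterministically in $O(n^{1/2+\delta})$ worst-case time
per update, after $O(n^{1+\delta})$ preprocessing time. After each update, the
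structure reports the size of its cover, or that no cover exists, and the cover
can be listed in time proportional to its size.
\end{theorem}

\end{document}
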